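\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\tilde{\widetilde}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\Ann{\mathop{\rm Ann}\nolimits}
\def\df{\mathop{\rm def}\nolimits}
\def\qed{{\hfill $\Box$}\medskip}
\def\pf{\noindent{\bf Proof:} }

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Isolated Hypersurface Singularities\\
\vspace{0.2cm}
and the Cubic Terms of Nil-Polynomials}\footnote{{\bf Mathematics Subject Classification:} 32S25, 13H10}
\end{center}
\begin{center}
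Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl\noindent
Fels, Isaev, Kaup and Kruzhilin proved that a quasi-homogeneous isolated hypersurface singularity is determined by the quadratic and cubic terms of a nil-polynomial of its moduli algebra. We prove that the cubic term suffices, apart from exactly four exceptional classes, all of Milnor number at most $10$. We also attach a nil-polynomial to an arbitrary isolated hypersurface singularity and show that its quadratic and cubic terms determine the singularity. For this second polynomial the quadratic term can always be discarded in the quasi-homogeneous case, but not in general.
\end{quotation}

\section{Introduction}\label{intro}

Denote by $\cO_m$ the algebra of convergent power series in $m$ complex variables and by $\m$ its maximal ideal. Let $V$ be a hypersurface germ in $\CC^m$ with reduced equation $f=0$ and an isolated singularity. Its {\it moduli algebra} is $\cA(V):=\cO_m/(f,J(f))$, where $J(f)$ is the ideal generated by the partial derivatives of $f$. We put $\tau:=\dim\cA(V)$. The Mather--Yau theorem \cite{MY} states that two such germs in $\CC^m$ are biholomorphically equivalent if and only if their moduli algebras are isomorphic. The singularity is {\it quasi-homogeneous} if $f$ is weighted homogeneous in suitable coordinates. Then $\tau$ equals the Milnor number $\mu:=\dim\cO_m/J(f)$, and $\cA(V)$ is a graded Gorenstein algebra. In all other cases $\cA(V)$ is not Gorenstein (see Proposition 3.1 in \cite{FIKK}).

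Let $\cA$ be a local Gorenstein algebra of finite dimension with maximal ideal $\cN\ne0$, and let $\omega$ be a linear form on $\cA$ that does not vanish on the line $\Ann(\cN)$. We call such forms {\it dualizing}. Following \cite{FIKK}, the polynomial
$$
P=\sum_{\ell\ge2}P^{[\ell]},\qquad P^{[\ell]}(u):=\omega(u^\ell)/\ell!\,,\qquad u\in\cN\cap\ker\omega,
$$
is called a {\it nil-polynomial} of $\cA$. Two polynomials are {\it linearly equivalent} if some linear isomorphism between their domains takes one to a non-zero multiple of the other. The main result of \cite{FIKK} (Theorem 3.3 there) says that two quasi-homogeneous singularities in $\CC^m$ are biholomorphically equivalent if and only if the nil-polynomials $P$, $\tilde P$ of their moduli algebras are linearly equivalent, and that it is enough to compare the pairs $(P^{[2]},P^{[3]})$ and $(\tilde P^{[2]},\tilde P^{[3]})$.

The underlying criterion for isomorphism of Gorenstein algebras was carried over to other fields in \cite{FK} and \cite{I}. Eastwood and Isaev \cite{EI} proposed to study the forms $P^{[\ell]}$ one at a time. For homogeneous singularities the form of top degree, known as the associated form, is a Macaulay inverse system of $\cA(V)$ and so determines $V$. Fedorchuk and Isaev \cite{FI1}, \cite{FI2} showed that even its classical invariants do. A related result of Wang \cite{Wan} recovers a homogeneous singularity from one graded piece of its Jacobian ideal. For general quasi-homogeneous singularities the form of top degree is not a complete invariant (see \cite{EI}), and we know of no earlier result asserting that some other $P^{[\ell]}$ is.

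In this paper we strengthen the theorem of \cite{FIKK} in two ways. First, we remove the assumption of quasi-homogeneity. For any $V$, with $\cN$ the maximal ideal of $\cA(V)$, consider
$$
R(u,\phi):=\phi(e^u-1),\qquad u\in\cN,\quad\phi\in\cN^*.
$$
This is a nil-polynomial of the trivial extension of $\cA(V)$ by its dual module. We prove that $R$, and already the pair $(R^{[2]},R^{[3]})$, is a complete invariant of $V$ (see Theorem \ref{general}). An algebra is not in general determined by its trivial extension, and the point is that a moduli algebra is so determined among moduli algebras.

Secondly, we remove the quadratic form. {\it Two inequivalent quasi-homogeneous singularities have linearly equivalent cubic terms $P^{[3]}$ precisely when both lie in one of the classes
$$
\{D_6,E_6\},\qquad\{D_7,E_7\},\qquad\{\hbox{type }\tilde E_7\},\qquad\{\hbox{type }\tilde E_8\hbox{ with }j\ne0\}
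$$}%
(see Theorem \ref{cubic}). In particular, $P^{[3]}$ is a complete invariant whenever $\mu>10$. The same method shows that $P^{[\ell]}$ is a complete invariant for singularities of corank $n$ if $3\le\ell\le(2n+2)/3$. For homogeneous singularities it applies to every non-zero component of degree at least 3, except the cubic term for binary quartics (see Theorem \ref{higher}).

It is natural to hope that both improvements can be made at once, that is, that $R^{[3]}$ determines every isolated singularity. This holds, with no exceptions, for quasi-homogeneous singularities (see Corollary \ref{rcubic}). We show that it is false in general, by exhibiting families of plane curves with arbitrarily large $\tau$ (see Example \ref{counter}).

Sections \ref{sec2} and \ref{sec3} are purely algebraic, and singularities are treated in Section \ref{sec4}. We use two ideas from elsewhere: the center of a form of higher degree, due to Harrison \cite{H}, and the description of algebras with isomorphic trivial extensions, due to Wakamatsu \cite{Wak}. That isomorphism of algebras can be encoded by suitably constructed cubic forms is also known (see \cite{AS}). Our results concern the particular forms that occur in nil-polynomials.

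\section{Nil-Polynomials and\\ Trivial Extensions of Local Algebras}\label{sec2}

In this section and the next, algebras denoted by $\cA$, $\tilde\cA$, $\cB$ are complex, commutative, local and of finite dimension. If $\cA$ is Gorenstein and $\omega$ is dualizing, then the pairing $\omega(uv)$ is non-degenerate. Hence every linear form on $\cA$ is $u\mapsto\omega(au)$ for some $a\in\cA$, and it is dualizing exactly when $a$ is a unit. Every unit has roots of all orders.

Let $F$ be a symmetric $\ell$-linear form on a vector space $U$, with $\ell\ge3$. Assume that its {\it kernel} $\{u:F(u,U,\dots,U)=0\}$ is zero. The {\it center} $Z$ of $F$ is the space of endomorphisms $X$ of $U$ for which $F(Xu_1,u_2,\dots,u_\ell)$ is symmetric. The following facts belong to Harrison's theory \cite{H}; we recall the short proofs.

\begin{proposition}\label{center}\sl The center is a commutative algebra. If $\cB$, $\tilde\cB$ are Gorenstein algebras with dualizing forms $\omega$, $\tilde\omega$, then the center of $\omega(u_1u_2u_3)$ is $\cB$, and the cubic forms $\omega(u^3)$ on $\cB$ and $\tilde\omega(u^3)$ on $\tilde\cB$ are linearly equivalent if and only if $\cB\simeq\tilde\cB$.
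\end{proposition}

\pf An element of $Z$ can be moved from any argument of $F$ to any other. Thus for $X,Y\in Z$, showing three arguments only, we have
$$
F(XYu,v,w)=F(u,Xv,Yw)=F(Xu,v,Yw)=F(YXu,v,w).
$$
So $XY=YX$, and it follows that $XY\in Z$. For $F=\omega(u_1u_2u_3)$ and $X\in Z$ we get $\omega(X(u)v)=\omega(uvX(1))$, so $X$ is multiplication by $X(1)$. Finally, $\omega(a^3u^3)=\omega((au)^3)$, so the choice of the dualizing form is immaterial.\qed

The {\it trivial extension} of an arbitrary $\cA$ is $\cT(\cA):=\cA\oplus\cA^*$ with the product $(u,\phi)(v,\psi):=(uv,u\psi+v\phi)$. Put $\omega(u,\phi):=\phi(1)$. The resulting pairing $\psi(u)+\phi(v)$ is non-degenerate, so $\cT(\cA)$ is Gorenstein and $\omega$ is dualizing. Let $\cN$ be the maximal ideal of $\cA$, and identify $\cN^*$ with the space of forms on $\cA$ that vanish at 1. The nil-polynomial of $\cT(\cA)$ defined by $\omega$ is
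\begin{equation}\label{defR}
R(u,\phi)=\phi(e^u-1)=\phi(u)+\frac12\phi(u^2)+\cdots,\qquad(u,\phi)\in\cN\oplus\cN^*.
\end{equation}

Write $\cA=\cO_n/I$ with $I\subset\m^2$ and put $\df\cA:=\dim I/\m I-n$. This number depends only on $\cA$ and is non-negative. If it is zero, $\cA$ is a complete intersection and hence Gorenstein.

\begin{proposition}\label{cancel}\sl If $\df\cA\le1$, $\df\tilde\cA\le1$ and $\cT(\cA)\simeq\cT(\tilde\cA)$, then $\cA\simeq\tilde\cA$.
\end{proposition}

\pf The algebra $\cT:=\cT(\cA)$ has two gradings concentrated in degrees 0 and 1, whose parts of degree 0 are isomorphic to $\cA$ and $\tilde\cA$. They are given by two homomorphisms from $\CC^*$ to the linear algebraic group of automorphisms of $\cT$. As maximal tori are conjugate, we may assume that the images commute. Then $\cT=\cT_{00}\oplus\cT_{01}\oplus\cT_{10}\oplus\cT_{11}$, and the socle lies in $\cT_{11}$. Put $\cB:=\cT_{00}$ and $M:=\cT_{01}$. A dualizing form vanishing on the first three summands identifies the $\cB$-module $\cT_{10}$ with $M^*$. Therefore
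$$
\cA\simeq\cB\oplus M,\qquad\tilde\cA\simeq\cB\oplus M^*,
$$
where the second summands are ideals with square zero. (This is the commutative case of the theorem in \cite{Wak}.) It remains to show that $M\simeq M^*$.

Let a minimal presentation of $M$ have $p$ generators and $q$ relations. We obtain a presentation of $\cA$ from a minimal one of $\cB$ by adding variables $y_1,\dots,y_p$, the $q$ relations of $M$, and all products $y_iy_j$. The $q$ relations are linear in $y$ with coefficients in the maximal ideal. Considering each degree in $y$ separately, we see that no relation is superfluous. Hence
$$
\df\cA=\df\cB+q+p(p-1)/2.
$$
If $p\ge2$, then $\df\cB=q=0$. So $\cB$ is Gorenstein, $M$ is free, and $M\simeq M^*$. The same argument applies to $\tilde\cA$ if $M^*$ needs two or more generators. Otherwise $M$ and $M^*$ are cyclic modules with the same annihilator, and they are again isomorphic.\qed

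\begin{remark}\rm The assumption is needed for both algebras. If $\df\cB=1$ and $\cB$ is not Gorenstein, then $\cA:=\cB[y]/(y^2)$ has $\df\cA=1$ and is not Gorenstein. It has the same trivial extension as the Gorenstein algebra $\tilde\cA:=\cT(\cB)$.
\end{remark}

\begin{theorem}\label{alg1}\sl Let $\df\cA\le1$ and $\df\tilde\cA\le1$, and let $R$, $\tilde R$ be the corresponding polynomials {\rm(\ref{defR})}. The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\cA\simeq\tilde\cA$;
\item[\rm(ii)] $R$, $\tilde R$ are linearly equivalent;
\item[\rm(iii)] the graphs of $R$, $\tilde R$ are affinely equivalent;
\item[\rm(iv)] $c\,\tilde R^{[\ell]}=R^{[\ell]}\circ L$ for $\ell=2,3$, some $c\in\CC^*$ and some linear isomorphism $L$;
\item[\rm(v)] the cubic forms $\phi(u^2)$ on $\cA\oplus\cA^*$ and on $\tilde\cA\oplus\tilde\cA^*$ are linearly equivalent.
\end{itemize}
\end{theorem}

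\pf Clearly (i) implies (ii), which implies (iii) and (iv). By Proposition 2.3 of \cite{FIKK}, Gorenstein algebras are isomorphic if the graphs of their nil-polynomials are affinely equivalent. So (iii) implies (i), by Proposition \ref{cancel}. If $u_0$ is the residue of $u$ modulo $\cN$ and $\phi_0:=\phi(1)$, the form in (v) equals $\phi_0u_0^2+2u_0R^{[2]}+2R^{[3]}$. Hence (iv) implies (v). This form is also $\omega(z^3)/3$ for $z\in\cT(\cA)$, so (v) implies (i) by Propositions \ref{center} and \ref{cancel}.\qed

\section{Graded Gorenstein Algebras and\\ Homogeneous Components of Nil-Polynomials}\label{sec3}

Give the variables $x_1,\dots,x_n$ of $\cO:=\cO_n$ rational weights $w_1\ge\dots\ge w_n>0$. When we say that an element has a certain weight, we mean that it is weighted homogeneous. The {\it order} of an element is the least weight in its expansion, and its {\it initial form} is the part of that weight. We repeatedly use the fact that an element of weight greater than $jw_1$ lies in $\m^{j+1}$.

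Let $\cA=\cO/I$ be Gorenstein, where $I\subset\m^2$ is a weighted homogeneous ideal, and let $\kappa$ be the weight of the socle. Fix $\ell\ge3$. We regard $P^{[\ell]}$ as a form on $\cN/\Ann(\cN)$. Since $\omega(a^\ell u^\ell)=\omega((au)^\ell)$, its linear equivalence class does not depend on $\omega$. We choose $\omega$ to vanish in all weights other than $\kappa$, and view it as a form on $\cO$. Then
$$
F(u_1,\dots,u_\ell):=\omega(u_1\cdots u_\ell)
$$
is a form with zero kernel on the graded $\cO$-module $U:=\m/(\m\cap(I:\m^{\ell-1}))$. The pair $(U,F)$ is determined by $P^{[\ell]}$ up to isomorphism. An element $u\in U$ has no component of weight $e$ if and only if $\omega(uv)=0$ for all $v\in\m^{\ell-1}$ of weight $\kappa-e$.

We consider three conditions on $\cA$ and $\ell$:
\begin{itemize}
\item[(A)] $\kappa>(\ell-1)w_1$;
\item[(B)] every element of $I\cap\m^{\ell}$ of weight $>\kappa-w_1$ lies in $\m(I\cap\m^{\ell-1})$;
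\item[(C)] every element of $I\cap\m^{\ell+1}$ of weight $\ge\kappa$ lies in $\m^2(I\cap\m^{\ell-1})$.
\end{itemize}

Call a symmetric $j$-linear form $G$ on $U$ {\it balanced} if $G(au_1,u_2,\dots)=G(u_1,au_2,\dots)$ for all $a\in\cO$. By moving variables between the arguments, one sees that the value of such a form on $j$ monomials depends only on their product. Thus $G=\gamma(u_1\cdots u_j)$ for a linear form $\gamma$ on $\m^j$ that vanishes on some power of $\m$.

\begin{proposition}\label{filtration}\sl Assume {\rm(A)} and {\rm(B)}. Then $(I:\m^{\ell-1})\subset\m^2$, the center $Z$ of $F$ is local, and its maximal ideal $Z'$ satisfies $(Z')^jU=\m^jU$ for all $j$. In particular, the subspaces $\m^jU$ and the number $n=\dim U/\m U$ are determined by $F$.
\end{proposition}

\pf A weighted homogeneous $u\notin\m^2$ has weight at most $w_1$ and does not lie in $I$. Hence $\omega(uv)\ne0$ for some $v$ of weight at least $\kappa-w_1$, and $v\in\m^{\ell-1}$ by (A). This proves the first claim.

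Multiplications by elements of $\cO$ lie in $Z$. Any $X\in Z$ commutes with them, so $F(Xu_1,u_2,\dots,u_\ell)$ is balanced. The corresponding form $\gamma$ on $\m^\ell$ satisfies $\gamma(uv)=\omega(X(u)v)$ for $u\in\m$ and $v\in\m^{\ell-1}$, so it vanishes on $\m(I\cap\m^{\ell-1})$. By (B), in weights greater than $\kappa-w_1$ it vanishes on $I\cap\m^\ell$. In these weights it therefore agrees with $v\mapsto\omega(av)$ for some $a\in\cO$. It follows that $X-a$ raises orders by at least $w_1$. Hence $X-a(0)$ is nilpotent and maps $U$ into $\m U$. Thus $Z$ is local and $Z'U=\m U$. The statement for all $j$ follows since $Z$ is commutative.\qed

The next proposition is the main step. Its second part is needed for only one series of singularities.

\begin{proposition}\label{key}\sl Let $\cA$, $\tilde\cA$ be graded Gorenstein algebras, each satisfying {\rm(A)} and {\rm(B)} for its own weights. Assume that $P^{[\ell]}$, $\tilde P^{[\ell]}$ are linearly equivalent.
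\begin{itemize}
\item[\rm(i)] If $\cA$ satisfies {\rm(C)}, then $\tilde\cA$ has a presentation $\cO/\tilde I$ with $\tilde I\subset\m^2$ and a dualizing form $\tilde\omega$ that agrees with $\omega$ on all monomials of weight $\ge\kappa$. Here the weights are those of $\cA$, and $\tilde I$ need not be homogeneous.
\item[\rm(ii)] Suppose that $\cA$ satisfies {\rm(C)} for elements of weight $>\kappa$ and for elements of weight $\kappa$ divisible by $x_n$. If $w_n<w_{n-1}$ and $x_n^2\ne0$ in $U$, the conclusion of {\rm(i)} holds for monomials divisible by $x_n$.
\end{itemize}
\end{proposition}

\pf We identify $(\tilde U,\tilde F)$ with $(U,F)$. The multiplication of $\tilde\cA$ then induces a second product $*$ on $U$, and by Proposition \ref{filtration} the span of $U*U$ is $\m U$. So the classes of $x_1,\dots,x_n$ in $U$ lift to a minimal system of generators of $\tilde\cA$, which gives a presentation $\tilde\cA=\cO/\tilde I$. For $j\ge\ell$ and $s:=j-\ell+1$ we have
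\begin{equation}\label{tom}
\tilde\omega(x_{i_1}\cdots x_{i_j})=F(x_{i_1}*\dots*x_{i_s},\,x_{i_{s+1}},\dots,x_{i_j}).
\end{equation}

The form $F(u_0*u_1,u_2,\dots,u_\ell)$ is symmetric, being the value of $\tilde\omega$ on a product in $\tilde\cA$. Elements of $\cO$, acting through $\cA$, can be moved between its last two arguments, because $\ell\ge3$. By symmetry the form is balanced. Hence there is a linear form $\gamma$ on $\m^{\ell+1}$ with
\begin{equation}\label{gamma}
\gamma(u_0u_1v)=\omega\bigl((u_0*u_1)v\bigr),\qquad u_0,u_1\in\m,\quad v\in\m^{\ell-1}.
\end{equation}
Consequently $\sigma(u_0u_1):=u_0*u_1$ extends to a well-defined linear surjection $\sigma:\m^2\to\m U$, characterized by $\omega(\sigma(u)v)=\gamma(uv)$. If $u\in(I:\m^{\ell-1})\subset\m^2$, then (\ref{gamma}) gives
$$
\gamma(uu_1\cdots u_{\ell-1})=\omega\bigl((u_1*u_2)\,u\,u_3\cdots u_{\ell-1}\bigr)=0,
$$
since $u_1*u_2$ is represented by an element of $\m^2$. So $\sigma(u)=0$, and $\sigma$ induces a linear automorphism of $\m U$.

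By (\ref{gamma}), $\gamma$ vanishes on $\m^2(I\cap\m^{\ell-1})$. In case (i) it therefore vanishes on $I\cap\m^{\ell+1}$ in weights $\ge\kappa$, so in these weights $\gamma=\lambda\omega$ for some $\lambda\in\CC$. This means that
\begin{equation}\label{sigma}
\sigma(u)=\lambda u+\hbox{terms of higher weight}
\end{equation}
for weighted homogeneous $u\in\m^2$. If $\m U\ne0$, then $\lambda\ne0$ because $\sigma$ is invertible. If $\m U=0$, then (\ref{sigma}) holds with $\lambda=1$. By induction, $x_{i_1}*\dots*x_{i_s}$ equals $\lambda^{s-1}x_{i_1}\cdots x_{i_s}$ up to terms of higher weight. A monomial of weight $\ge\kappa$ has degree $j\ge\ell$ by (A), and (\ref{tom}) shows that $\tilde\omega=\lambda^{j-\ell}\omega$ on it. We divide the generators of $\tilde\cA$ by $\lambda$ and multiply $\tilde\omega$ by $\lambda^\ell$. This proves (i).

In case (ii), $\gamma$ vanishes in weights $>\kappa$, so $\sigma$ does not lower orders. Also $\gamma=\lambda\omega$ on elements of weight $\kappa$ divisible by $x_n$, so (\ref{sigma}) holds for $u$ divisible by $x_n$. The component of $\m U$ of lowest weight is spanned by $x_n^2$, hence $\lambda\ne0$. We conclude as before, taking $i_1=n$ in (\ref{tom}).\qed

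\begin{theorem}\label{alg2}\sl Let $\ell\ge3$, and let $\cA$, $\tilde\cA$ be graded Gorenstein algebras, each satisfying {\rm(A)}, {\rm(B)}, {\rm(C)}. Then $\cA\simeq\tilde\cA$ if and only if $P^{[\ell]}$, $\tilde P^{[\ell]}$ are linearly equivalent.
\end{theorem}

\pf Only the sufficiency requires proof. By Proposition \ref{filtration} both algebras have embedding dimension $n$, so they are quotients of $\cO/\m^N$ for large $N$. The automorphisms of $\cO/\m^N$ and the multiplications by its units generate an algebraic group acting on $(\cO/\m^N)^*$. The dualizing forms of $\cA$, taken in all presentations, make up one orbit, and those of $\tilde\cA$ make up one orbit. For $\tilde\omega$ as in Proposition \ref{key}(i), the forms
$$
u\mapsto t^{\kappa}\,\tilde\omega\bigl(u(t^{-w_1}x_1,\dots,t^{-w_n}x_n)\bigr),\qquad t>0,
$$
tend to $\omega$ as $t\to0$. So the first orbit lies in the closure of the second. By symmetry, the second lies in the closure of the first. Orbits are locally closed, hence the two coincide.\qed

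\section{Application to Isolated\\ Hypersurface Singularities}\label{sec4}

By the splitting lemma, an isolated hypersurface singularity $V$ in $\CC^m$ has an equation
$$
f(x_1,\dots,x_n)+x_{n+1}^2+\dots+x_m^2=0,\qquad f\in\m^3,
$$
where $n$ is the {\it corank} of $V$. (For this and other standard facts see \cite{AGV}, \cite{GLS}.) Then $\cA(V)=\cO_n/(f,J(f))$, so $\df\cA(V)\le1$. Theorem \ref{alg1} and the Mather--Yau theorem give our first main result.

\begin{theorem}\label{general}\sl Let $V$, $\tilde V$ be hypersurface germs in $\CC^m$ with arbitrary isolated singularities, and let $R$, $\tilde R$ be the nil-polynomials {\rm(\ref{defR})} constructed from $\cA(V)$, $\cA(\tilde V)$. Then $V$, $\tilde V$ are biholomorphically equivalent if and only if $R$, $\tilde R$ are linearly equivalent. Each of conditions {\rm(iii)}, {\rm(iv)}, {\rm(v)} of Theorem {\rm\ref{alg1}} is also necessary and sufficient.
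\end{theorem}

Now let $V$ be quasi-homogeneous. By \cite{S} we can take $f$ of weight 1 for some weights $w_1\ge\dots\ge w_n>0$. The ideal $I=J(f)$ is generated by the derivatives $f_i:=\partial f/\partial x_i$, of weights $1-w_i$, and
$$
\kappa=\sum_i(1-2w_i),\qquad\mu=\prod_i(1/w_i-1).
$$
At least $i$ of the derivatives do not vanish identically on the subspace $x_{i+1}=\dots=x_n=0$. Each of these has weight at least $2w_i$, and one of them has index at most $n+1-i$. Hence $2w_i+w_{n+1-i}\le1$ for all $i$. In particular $w_1<1/2$. Summing these inequalities over $1<i<n$ and using the one for $i=1$, we get for $n\ge2$
\begin{equation}\label{est}
\kappa-1+w_n=n-1-(2w_1+w_n)-2\sum_{1<i<n}w_i\ \ge\ \frac{n-2}3.
\end{equation}

\begin{proposition}\label{check}\sl Let $n\ge2$ and $\ell\ge3$. Then {\rm(A)}, {\rm(B)}, {\rm(C)} hold for $\cA(V)$ in each of the following cases:
\begin{itemize}
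\item[\rm(i)] $3\ell\le2n+2$;
\item[\rm(ii)] $f$ is homogeneous of degree $d$, $\ell\le n(d-2)$ and $(n,d,\ell)\ne(2,4,3)$;
\item[\rm(iii)] $\ell=3$ and $n\ge3$;
\item[\rm(iv)] $\ell=3$, $n=2$ and $3w_1+w_2<1$.
\end{itemize}
Conditions {\rm(A)} and {\rm(B)} also hold if $\ell=3$, $n=2$ and $3w_1+w_2=1$.
\end{proposition}

\pf Suppose first that
\begin{equation}\label{W}
\kappa-1+w_n\ge(\ell-2)w_1.
\end{equation}
Then $\kappa\ge\ell w_1$, which gives (A). If $\sum a_if_i$ has weight $>\kappa-w_1$, the $a_i$ can be taken of weight $>(\ell-3)w_1$, so they lie in $\m^{\ell-2}$. Since $\m^{\ell-3}I\subset I\cap\m^{\ell-1}$, this gives (B). In the same way, strict inequality in (\ref{W}) gives (C). By (\ref{est}) this settles (i), and with it (iii) for $n\ge4$. For $n=2$, $\ell=3$ inequality (\ref{W}) reads $3w_1+w_2\le1$, which settles (iv) and the last claim.

In case (ii) we use ordinary degrees. The socle has degree $\nu=n(d-2)\ge\ell$, so (A) holds. The ideal $I$ is generated in degree $d-1$. Thus (B) follows from $\nu\ge d$, and (C) follows from $\max(\nu,\ell+1)\ge d+1$. Given $3\le\ell\le\nu$, the first inequality always holds, and the second fails only for $(2,4,3)$.

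It remains to treat $n=\ell=3$ when (\ref{W}) is not strict or fails, that is, when $3w_1+2w_2+w_3\ge2$. If $w_1\le1/3$, all weights equal $1/3$ and (ii) applies. Let $w_1>1/3$. Some $f_i$ does not vanish on the $x_1$-axis, so $f$ contains $x_1^2x_2$ or $x_1^2x_3$. The first would give $3w_1+2w_2+w_3\le3(w_1+w_2)=3-3w_1<2$. Hence $f_3\notin\m^3$ and $2w_1+w_3=1$. Since $w_2\le1/3<w_1$, we obtain
$$
\kappa-(1-w_2)-w_1=w_1-w_2>0.
$$
In particular $\kappa>1$, and (A) holds. If $\sum a_if_i\in\m^4$ has weight $\ge\kappa$, then $a_1$, $a_2$ have weight $>w_1$ and lie in $\m^2$. So $a_3f_3\in\m^4$, whence $a_3\in\m^2$. This is (C). If $\sum a_if_i\in\m^3$ has weight $>\kappa-w_1$, we find in the same way that all $a_i$ lie in $\m$. This is (B).\qed

Together with Theorem \ref{alg2} and the Mather--Yau theorem, this yields the following.

\begin{theorem}\label{higher}\sl Let $\ell\ge3$, and let $V$, $\tilde V$ be quasi-homogeneous isolated singularities in $\CC^m$, each falling under one of cases {\rm(i)--(iv)} of Proposition {\rm\ref{check}}. Let $P$, $\tilde P$ be any nil-polynomials of $\cA(V)$, $\cA(\tilde V)$. Then $V$, $\tilde V$ are biholomorphically equivalent if and only if $P^{[\ell]}$, $\tilde P^{[\ell]}$ are linearly equivalent.
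\end{theorem}

We do not claim that the bound in case (i) is optimal. For $\ell=3$, however, we now deal with all remaining singularities.

Let $n=2$, and write $x:=x_1$, $y:=x_2$, $r:=w_1/w_2$. Suppose that $f\notin\m^4$. If the cubic part of $f$ is not a cube, then $V$ is of type $D_\mu$, and we can take $f=x^2y+y^{\mu-1}$. Otherwise, after eliminating the terms with $x^2$, we can take $f$ to be
\begin{equation}\label{tri}
g=x^3+pxy^{2r}+qy^{3r},\qquad r>1,\quad4p^3+27q^2\ne0,
\end{equation}
where a coefficient is zero unless its exponent is an integer. Here $\mu=6r-2$. The values $r=4/3$, $3/2$, $2$ give the types $E_6$, $E_7$, $\tilde E_8$. For $\tilde E_8$ the $j$-invariant vanishes exactly when $p=0$.

Suppose that $f\in\m^4$. Then $f$ contains $x^j$ or $x^{j-1}y$ with $j\ge4$, so $3w_1+w_2\le1$. Assume equality. If $r=1$, then $f$ is a binary quartic, $V$ is of type $\tilde E_7$ and $\mu=9$. If $r>1$, no power of $x$ has weight 1, so we can take $f=yg$ with $g$ as in (\ref{tri}), and $\mu=6r+3$.

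Rescaling the variables shows that the singularities $g=0$ and $yg=0$ depend only on $r$ if $r$ is not an integer, and only on $r$ and $(p^3:q^2)$ if it is. Put
$$
Q_k:=3x^2+py^{2k},\qquad C_k:=2pxy^{2k}+3qy^{3k}.
$$
Then
\begin{equation}\label{Z}
\partial(yg)/\partial x=yQ_r,\qquad3\,\partial(yg)/\partial y=xQ_r+(3r+1)C_r.
\end{equation}

\begin{proposition}\label{modulus}\sl Let $k\ge2$ be an integer, and give $x$, $y$ the weights $k$, $1$. Let $\tilde Q_k$, $\tilde C_k$ be formed from another pair $(\tilde p,\tilde q)$ as in {\rm(\ref{tri})} and other local coordinates $\tilde x,\tilde y\in\cO_2$. If the initial forms of $\tilde y\tilde Q_k$ and $\tilde x\tilde Q_k+(3k+1)\tilde C_k$ lie in the ideal $(Q_k,C_k)$, then $(p^3:q^2)=(\tilde p^3:\tilde q^2)$.
\end{proposition}

\pf In weights less than $3k$ the ideal contains only multiples of $Q_k$. If $\tilde x$ had order $j<k$, the second initial form would be proportional to $y^{3j}$, which is not such a multiple. Hence the initial forms of $\tilde x$, $\tilde y$ are $\alpha x+\beta y^k$ and $cy$ with $\alpha c\ne0$. Since $2k+1<3k$, the form $3(\alpha x+\beta y^k)^2+\tilde pc^{2k}y^{2k}$ is proportional to $Q_k$. So $\beta=0$ and $\tilde p=\rho^2p$, where $\rho:=\alpha/c^k$. The second initial form now shows that $2\tilde p\rho xy^{2k}+3\tilde qy^{3k}$ lies in $(Q_k,C_k)$. Having degree at most 1 in $x$, it is proportional to $C_k$. Thus either $p=\tilde p=0$, or $\tilde q=\rho^3q$.\qed

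For $f\notin\m^4$ the cubic term has a simple description.

\begin{proposition}\label{mult3}\sl Let $n=2$, $\ell=3$, $f\notin\m^4$ and $\mu\ge5$. Then $(U,F)$ is isomorphic to $(\cB,\beta(v_1v_2v_3))$, where $\beta$ is a dualizing form of the Gorenstein algebra
$$
\cB=\CC[y]/(y^{\mu-4})\ \hbox{ for type }D_\mu,\qquad\cB=\cO_2/(Q_{r-1},C_{r-1})\ \hbox{ for }f=g.
$$
\end{proposition}

\pf For $D_\mu$ we have $x\m^2\subset I$, and the socle is spanned by $y^{\mu-2}$. For $v_i\in\CC[y]$ the value $F(yv_1,yv_2,yv_3)$ is, up to a constant factor, the coefficient of $y^{\mu-5}$ in $v_1v_2v_3$. This proves the claim.

For $f=g$ let $\cS:=\cO_2/(\partial g/\partial x)$ and $\cS':=\CC\{z,y\}/(Q_{r-1}(z,y))$. These rings are free over $\CC\{y\}$ with bases $1,x$ and $1,z$. The substitution $x=yz$ embeds $\cS$ in $\cS'$ and identifies the maximal ideal of $\cS$ with $y\cS'$. We have $\partial g/\partial y=ry^2C_{r-1}(z,y)$. Hence $\beta(v):=\omega(y^3v)$ is a linear form on $\cS'$ that vanishes on $C_{r-1}\cS'$, and $F(yv_1,yv_2,yv_3)=\beta(v_1v_2v_3)$. Thus $v\mapsto yv$ maps $\cB$ onto $U$. Now $\dim\cB=6(r-1)=\mu-4$ by the weighted B\'ezout formula. Also $\dim U=\mu-4$, because $(I:\m^2)/I$ is dual to $\cO_2/\m^2$. So the map is bijective, and $\beta$ is dualizing since $F$ has zero kernel.\qed

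We come to our second main result.

\begin{theorem}\label{cubic}\sl Let $V$, $\tilde V$ be hypersurface germs in $\CC^m$ with quasi-homogeneous isolated singularities of Milnor number at least $2$. Let $P$, $\tilde P$ be any nil-polynomials of $\cA(V)$, $\cA(\tilde V)$. The cubic forms $P^{[3]}$, $\tilde P^{[3]}$ are linearly equivalent if and only if either $V$, $\tilde V$ are biholomorphically equivalent, or both belong to one of the following classes:
\begin{itemize}
\item[\rm(i)] the singularities of types $D_6$ and $E_6$;
\item[\rm(ii)] the singularities of types $D_7$ and $E_7$;
\item[\rm(iii)] the singularities of type $\tilde E_7$;
\item[\rm(iv)] the singularities of type $\tilde E_8$ with non-zero $j$-invariant.
\end{itemize}
\end{theorem}

\pf The domain of $P^{[3]}$ has dimension $\mu-2$. If $\mu=2$, then $V$ is of type $A_2$. If $\mu\ge3$, the kernel of the cubic form is $(0:\cN^2)/\Ann(\cN)$, which is dual to $\cN/\cN^2$ and has dimension $n$. So we may assume that $V$, $\tilde V$ have the same $\mu$ and $n$. For $n=1$ both are of type $A_\mu$, and for $n\ge3$ Theorem \ref{higher} applies. Let $n=2$. Since $\mu=4$ occurs only for $D_4$, we assume $\mu\ge5$.

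If $f\notin\m^4$, then $U$ is a cyclic module over the center, by Propositions \ref{mult3} and \ref{center}. If $f\in\m^4$, it is not, by Propositions \ref{check} and \ref{filtration}. So the two cases can be treated separately.

\smallskip
{\it Case 1: $f,\tilde f\notin\m^4$.} The cubic forms are equivalent if and only if the algebras $\cB$, $\tilde\cB$ of Proposition \ref{mult3} are isomorphic. For $f=g$ the algebra $\cB$ is generated by one element exactly when $Q_{r-1}$ or $C_{r-1}$ has a linear term, that is, when $r=3/2$ or $r=4/3$. Hence the only coincidences involving $D_\mu$ are (i) and (ii).

Let both equations have the form (\ref{tri}). They have the same $r$, and we may assume that $r$ is an integer. If $r\ge3$, an isomorphism $\cB\simeq\tilde\cB$ lifts to a change of coordinates, and Proposition \ref{modulus} with $k=r-1$ shows that $V$, $\tilde V$ are equivalent. If $r=2$, the algebra $\cB$ is defined by a quadratic and a cubic binary form without common factor. For $p\ne0$ the quadratic form has rank 2, so $\cB\simeq\cO_2/(xy,x^3+y^3)$. For $p=0$ we get $\cO_2/(x^2,y^3)$, whose quadratic relation has rank 1. This gives exactly (iv).

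\smallskip
{\it Case 2: $f,\tilde f\in\m^4$.} By Proposition \ref{filtration}, the cubic form determines
$$
\dim\m^2U/\m^3U=\dim\bigl(\m^3+(I:\m^2)\bigr)\big/\bigl(\m^4+(I:\m^2)\bigr).
$$
If $3w_1+w_2=1$, the two derivatives of the quartic part of $f$ are independent, and this number is at most 2. If $3w_1+w_2<1$, the quartic part is a multiple of $x^4$. Moreover, the weights of $(I:\m^2)/I$ are then at least $\kappa-w_1>3w_1$, so $(I:\m^2)\subset I+\m^4$, and the number is at least 3. In view of Theorem \ref{higher}, we may therefore assume that $3w_1+w_2=1$ for both germs. They then have the same $r$.

If $r=1$, then $U=\cA_1\oplus\cA_2$, where $\cA_j$ is the space of all binary forms of degree $j$, and $P^{[3]}(u_1+u_2)=\omega(u_1^2u_2)/2$. As $\omega$ identifies $\cA_2$ with its dual, in suitable coordinates this cubic is $s_1^2t_1+s_1s_2t_2+s_2^2t_3$, whatever the quartic $f$. This gives (iii).

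There remains $f=yg$ with an integer $r\ge2$. We use the weights $r$, $1$, so that $\kappa=4r$ and the derivatives $f_1$, $f_2$ have weights $2r+1$, $3r$. Let $a_1f_1+a_2f_2$ have weight $\ge4r$. Then $a_1\in\m^2$. Also $a_2\in\m^2$, unless the weight is $4r$ and $a_2$ contains the monomial $x$. In that event the element is not divisible by $y$, by (\ref{Z}). Further, $y^2\ne0$ in $U$, since $(I:\m^2)$ has no elements of weight below $2r+1$.

So if the cubic forms are equivalent, Proposition \ref{key}(ii) applies. Let $v\in\tilde I$ have initial form $v_0$. For each monomial $u$ such that $yuv_0$ has weight $\kappa$, we have $\omega(yuv_0)=\tilde\omega(yuv)=0$. Hence $yv_0\in I$. By (\ref{Z}), $(I:y)=(Q_r,C_r)$, so $v_0\in(Q_r,C_r)$. In suitable local coordinates $\tilde x$, $\tilde y$ the ideal $\tilde I$ is generated by the derivatives of $\tilde f$. Now (\ref{Z}) and Proposition \ref{modulus} with $k=r$ show that $V$, $\tilde V$ are equivalent.\qed

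For the nil-polynomials of Theorem \ref{general} the exceptions disappear.

\begin{corollary}\label{rcubic}\sl Quasi-homogeneous isolated singularities $V$, $\tilde V$ in $\CC^m$ are biholomorphically equivalent if and only if $R^{[3]}$, $\tilde R^{[3]}$ are linearly equivalent.
\end{corollary}

\pf As $\cA(V)$ is Gorenstein, $\cT(\cA(V))\simeq\cA(V)[z]/(z^2)=\cA(V')$, where $V'\subset\CC^{m+1}$ is obtained by adding $z^3$ to a weighted homogeneous equation of $V$. Suppose that the cubic forms are equivalent. By Theorem \ref{cubic}, either $V'$, $\tilde V'$ are equivalent, or both have corank 2. In the first case we apply Proposition \ref{cancel} and the Mather--Yau theorem. In the second, $V$, $\tilde V$ are of type $A_\mu$ with the same $\mu$.\qed

We end by showing that the quadratic term cannot be omitted in Theorem \ref{general}, even for large $\tau$.

\begin{example}\label{counter}\rm Fix an integer $k\ge2$ and put $e:=3k+1$, $a:=(2k+1)/(2e)$, $b:=x^{2k}y^3$. Let $V_t$, $t\in\CC$, be the germ of the plane curve
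$$
f:=y^4+x^ey+x^{2k+1}y^2+ax^{k+1}y^3+tb=0.
$$
We show that {\it $\tau=10k+3$ for all $t$, that each $V_t$ is equivalent to only finitely many members of the family, and that all but finitely many of the forms $R_t^{[3]}$ are linearly equivalent to each other.} Adding squares of new variables gives such families in every $\CC^m$.

\smallskip
{\it The moduli algebra.} Give $x$, $y$ the weights $3$, $e$. The terms of $f$ have weights $4e$, $4e$, $4e+1$, $4e+2$, $5e-2$. The ideal $I:=(f,f_x,f_y)$ is generated by $f_y$, $f_x$ and
$$
h:=3xf_x+eyf_y-4ef=x^{2k+1}y^2+2ax^{k+1}y^3+(e-2)tb.
$$
With $u_0:=x^{2k+1}y$, their initial forms are $4y^3+x^e$, $ex^{k-1}u_0$ and $yu_0$. The quotient of $\cO_2$ by these forms has the basis
\begin{equation}\label{basis}
x^i\ \ (i\le5k+1),\qquad x^iy\ \ (i\le3k-1),\qquad x^iy^2\ \ (i\le2k),
\end{equation}
whose highest weight is $5e-2$. By successive approximation, every element of order $>5e-2$ is a combination of $f_y$, $f_x$, $h$ in which no summand has smaller order than the element itself.

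The syzygies of the three initial forms are generated by $(u_0,-x^{2k+2}/e,-4y^2)$ and $(0,-y,ex^{k-1})$. The first lifts to a syzygy of $f_y$, $f_x$, $h$ because its weight exceeds $5e-2$. The second lifts because $ex^{k-1}h-yf_x$ equals $(2ae-2k-1)b=0$ up to terms of weight $>5e-2$. By the standard basis criterion, (\ref{basis}) is a basis of $\cA:=\cA(V_t)$, with structure constants polynomial in $t$. The image $\cA_{\ge j}$ of the elements of order $\ge j$ is spanned by the basis monomials of weight $\ge j$.

In particular $\tau=10k+3$, and $b=-x^{5k+1}/4\ne0$ in $\cA$. Consider a jet space of high order. The set of $t$ for which $f$ lies in a given orbit of the contact group is constructible. If it were infinite, it would be cofinite, and $b=\partial f/\partial t$ would be tangent to the orbit and so lie in $I$. This proves the second claim.

\smallskip
{\it A deformation that preserves the cubic form.} Fix $t$. First-order deformations of $I$ correspond to homomorphisms $\eta:I\to\cA$ of $\cO_2$-modules; the deformed ideal $I_\eta\subset\cO_2[\eps]$, $\eps^2=0$, consists of the elements $v+\eps v'$ with $v\in I$ and $v'$ representing $\eta(v)$. Our family gives the homomorphism $\eta_0$ that sends $f$, $f_x$, $f_y$ to $b$, $b_x$, $b_y$.

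Define a homomorphism $s:\m^2\to\cA$ by
$$
s(x^2):=xy,\qquad s(xy):=y^2,\qquad s(y^2):=(4y^3-f_y)/(4x).
$$
The two relations among $x^2$, $xy$, $y^2$ are respected. We have $s(xv)=yv$ for $v\in\m$ and $s(f_y)=0$, and $s$ raises orders by at least $e-3$. So $s(xI)=0$, and $s(yf_x)=s(yh)=0$ for reasons of weight. Hence $s(\m I)=0$. Also $s(h)=b$, so $s(f)=-b/(4e)$.

Let $E:=x\partial_x+y\partial_y$ and $\eta(v):=s((E-2)v)$ for $v\in I$. Since $s(\m I)=0$, the map $\eta$ is $\cO_2$-linear, and $\eta(f)=b/(2e)$. Consider the $\CC[\eps]$-linear maps with values in $\cN[\eps]$ given by
$$
\Phi_1(u):=u-\eps s((E-1)u),\ \ u\in\m,\qquad\Phi_2(v):=v-\eps s((E-2)v),\ \ v\in\m^2.
$$
They satisfy $\Phi_1(u)\Phi_1(u')=\Phi_2(uu')$. The map $\Phi_2$ vanishes on $I_\eta$. Extended by $x\mapsto x$, $y\mapsto y$, it induces a $\CC[\eps]$-linear isomorphism $\m[\eps]/I_\eta\to\cN[\eps]$. Applying $\Phi_1$ to the non-constant monomials (\ref{basis}) defines a second such isomorphism. Both are the identity modulo $\eps$, and $\Phi_2(u^2)=\Phi_1(u)^2$. Thus the first-order change of the cubic form $\phi(u^2)$ along $\eta$ is tangent to its orbit under the general linear group.

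\smallskip
{\it Comparison with the family.} The homomorphism $\eta_0-2e\eta$ vanishes on $f$ and sends $(f_x,f_y)$ into $Y:=\cA_{\ge5e-6}\oplus\cA_{\ge4e-3}$. The first summand has the basis $x^{5k},x^{5k+1}$, and the second has the basis $x^{2k}y^2,x^{4k+1},\dots,x^{5k+1}$. We claim that every element of $Y$ equals $(\zeta f_x,\zeta f_y)$ for a vector field $\zeta$ vanishing at the origin.

The field $x^{k+i}y\partial_y$ gives a pair whose first entry lies in $\cA_{\ge5e-4+3i}$ and whose second entry is $-3x^{4k+1+i}$ plus terms of higher weight. For $1\le i\le k$ these pairs span $0\oplus\cA_{\ge4e}$. Modulo this subspace, $x^{2k+1}\partial_y$ gives $(ex^{5k+1},0)$. Adding the field with $i=0$, we obtain all of $Y':=\cA_{\ge5e-4}\oplus\cA_{\ge4e-1}$. Modulo $Y'$, the field $x^{2k}\partial_y$ gives $(ex^{5k},12x^{2k}y^2)$. The field $y\partial_x$ gives
$$
\bigl(3kex^{3k-1}y^2+2k(2k+1)x^{2k-1}y^3,\ \ ex^{3k}y+2(2k+1)x^{2k}y^2\bigr).
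$$
Using the relations $x^{k-2}h$, $x^{2k-1}f_y$ and $f_x$, we reduce this modulo $Y'$ to $(2k+1)(kx^{5k}/4,\,x^{2k}y^2)$. Since $e\ne3k$, the last two pairs span $Y/Y'$, and the claim follows.

As $\zeta f\in I$, we conclude that $\eta_0=2e\eta+\zeta$ for some such $\zeta$. The summand $\zeta$ is an infinitesimal change of coordinates. Therefore the curve $t\mapsto R_t^{[3]}$, written in the basis (\ref{basis}), is everywhere tangent to the orbits of the general linear group. The dimension of these orbits is constant outside a finite set of values of $t$. By Mather's lemma (Lemma 3.1 in \cite{M}), a connected curve that is tangent to orbits of constant dimension lies in a single orbit. This proves the third claim.\qed
\end{example}

\end{document}
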